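\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{$q$-Gauss congruences of orders $3$ and $5$, with applications to the sporadic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a criterion for a multiple sum of $q$-factorial ratios to satisfy Gorodetsky's $q$-Gauss congruences of order $3$. It contains his three examples and shows that his conditions on the powers of $q$ are necessary. It also yields a $q$-analogue of the best possible order for each of the fifteen sporadic Ap\'ery-like sequences. Going past order $3$, we prove that explicit combinations of $q$-Ap\'ery polynomials satisfy the $q$-Gauss congruences of order $5$.
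\end{abstract}

\section{Introduction}
Let $r\ge 1$. An integer sequence $\{u_n\}_{n\ge1}$ satisfies the Gauss congruences of order $r$ when
\begin{equation}\label{eq:gauss}
u_{np^k}\equiv u_{np^{k-1}} \bmod p^{rk}
\end{equation}
for all $n,k\ge 1$ and all primes $p>r$. The Ap\'ery numbers $A_n=\sum_k\binom nk^2\binom{n+k}k^2$ are a classical example with $r=3$ \cite{beukers,coster}. Gorodetsky \cite{gor19} introduced a $q$-analogue of \eqref{eq:gauss}. We state it in the form given by \cite[Cor.~2.3]{gor19}, and allow Laurent polynomials.

\begin{definition}
A sequence $\{a_n(q)\}_{n\ge1}\subseteq\Z[q^{\pm1}]$ satisfies the $q$-Gauss congruences of order $r$ (briefly, \emph{has order $r$}) if the following holds whenever $\omega$ is a root of unity of order $d\mid n$. First, $a_n(\omega)=a_{n/d}(1)$. Second, $\omega^ja_n^{(j)}(\omega)$ depends only on $n$, $j$ and $d$, for $1\le j<r$.
\end{definition}

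This property determines $a_{mn}(q)$ modulo $(1+q+\dots+q^{m-1})^r$ in an explicit way when $m$ has no prime factor $\le r$, and it implies \eqref{eq:gauss} for $a_n(1)$ \cite[Thm.~2.4]{gor19}. The main theorem of that paper \cite[Thm.~1.3]{gor19} gives order $3$ for three sequences: ${an\brack bn}_q$ and
\begin{equation}\label{eq:gh}
g_n(q)=\sum_k q^{f(n,k)}{n\brack k}_q^2{n+k\brack k}_q^2,\qquad
h_n(q)=\sum_{k,\ell}q^{f(n,k,\ell)}{n\brack k}_q^2{n\brack \ell}_q{k\brack \ell}_q{k+\ell\brack n}_q.
\end{equation}
Here $f$ is an integral quadratic form in which $k^2$ and $\ell^2$ have coefficient $1$. Each sequence is handled by a separate computation of derivatives. In this paper we prove one theorem that covers sums in any number of variables, and then construct sums of order $5$.

\subsection{Notation}
We write $(q)_n=\prod_{j=1}^n(1-q^j)$ and ${n\brack k}_q=(q)_n/((q)_k(q)_{n-k})$. Binomial and $q$-binomial coefficients are $0$ outside the range $0\le k\le n$, unless we say otherwise. As usual, $\mu$ is the M\"obius function, $\Phi_d$ is the $d$-th cyclotomic polynomial, $B_j(x)$ is the $j$-th Bernoulli polynomial and $\{x\}$ is the fractional part. We put $e(x)=e^{2\pi ix}$ and
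\[
\phi(x)=\frac{x}{(1-x)^2}=\phi(1/x).
\]

\subsection{First examples}
Let $s\ge0$ and $\bx=(n,\bk)\in\Q^{1+s}$. Fix finitely many integral linear forms $L_i(\bx)$, shifts $\varepsilon_i\in\{0,1\}$ and exponents $e_i\in\Z$, such that $\sum_ie_iL_i=0$ and $\sum_ie_i\varepsilon_i=0$. Set
\[
m_i(\bx)=\begin{cases}\lfloor L_i(\bx)\rfloor&\text{if }\varepsilon_i=0,\\ \lceil L_i(\bx)\rceil-1&\text{if }\varepsilon_i=1,\end{cases}\qquad
\Delta(\bx)=\sum_ie_im_i(\bx),\qquad \cC=\{\bx: m_i(\bx)\ge0\text{ for all }i\}.
\]
The set $\cC$ is a cone, and the \emph{Landau function} $\Delta$ is $\Z^{1+s}$-periodic. We assume that $\Delta\ge0$ on $\cC$, and that no non-zero vector $(0,\bk)$ makes all the $L_i$ non-negative. For integral $\bx\in\cC$ we then have the polynomial
\[
T(\bx;q)=\prod_i(q)_{L_i(\bx)-\varepsilon_i}^{e_i}=\prod_{d\ge2}\Phi_d(q)^{\Delta(\bx/d)}.
\]
Given an integral quadratic form $f$ and an integral linear form $\lambda$, we call the finite sum
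\begin{equation}\label{eq:sum}
a_n(q)=\sum_{\bk\in\Z^s:\ \bx=(n,\bk)\in\cC}(-1)^{\lambda(\bx)}q^{f(\bx)+\lambda(\bx)(\lambda(\bx)-1)/2}\,T(\bx;q)
\end{equation}
a \emph{$q$-factorial sum}. Its congruences are governed by the values of $\Delta$ on
\[
\Omega=\{(n,\bk)\in\cC: n\in\Z_{\ge1},\ \bk\notin\Z^s\}.
\]

\begin{definition}
A vector $\bu\in\{0\}\times\Z^s$ is a \emph{tame direction} if $|L_i(\bu)|\le2$ for all $i$ and, for all $c\ne0$ and $\varepsilon\in\{0,1\}$,
\begin{equation}\label{eq:tame}
\sum_{i:\ L_i(\bu)=c,\ \varepsilon_i=\varepsilon}e_i=\begin{cases}-2&\text{if }c=\pm1\text{ and }\varepsilon=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
The sum \eqref{eq:sum} is \emph{tame} if $\Delta\ge2$ on $\Omega$, and every point of $\Omega$ with $\Delta=2$ lies in $\Z^{1+s}+\Q\bu$ for some tame direction $\bu$. We denote by $\mathcal U$ the set of tame directions $\bu$ such that $\by+\tau\bu\in\Omega$ for some $\by\in\Z^{1+s}$ and $0<\tau<1/2$.
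\end{definition}

Condition \eqref{eq:tame} says that, along $\bu$, the factorials cancel down to those of $\binom nk^2$ along the $k$-axis. Tameness is easy to check for products of $q$-binomial coefficients, because ${L\brack L'}_q$ contributes $1$ to $\Delta$ if $\{L'\}>\{L\}$, and $0$ otherwise.

\begin{example}
If $s=0$ then $\Omega$ is empty. This covers ${an\brack bn}_q$ and every other balanced integral factorial ratio.
\end{example}

\begin{example}\label{ex:g}
For the summand ${n\brack k}_q^2{n+k\brack k}_q^b{2k\brack n}_q^c$ with $b,c\ge0$, we have $\Delta=2$ on $\Omega$. The sum is tame and $\mathcal U=\{\pm(0,1)\}$.
\end{example}

\begin{example}\label{ex:h}
For $h_n(q)$ we have $\Delta=2$ if exactly one of $k,\ell$ is an integer, and $\Delta\ge3$ if neither is. The sum is tame and $\mathcal U=\{\pm(0,1,0),\pm(0,0,1)\}$.
\end{example}

\subsection{Main results}
Our criterion is proved in \S\ref{sec:crit}.

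\begin{thm}\label{thm:main}
Let $a_n(q)$ be a $q$-factorial sum.
\begin{enumerate}
\item If $r\le3$ and $\Delta\ge r$ on $\Omega$, then $a_n(q)$ has order $r$, for every $f$ and $\lambda$.
\item Suppose that the sum is tame and that $\lambda$ vanishes on all tame directions. If $f(\bu)=1$ for all $\bu\in\mathcal U$, then $a_n(q)$ has order $3$.
\item Conversely, if the sum is tame, $\lambda=0$ and $a_n(q)$ has order $3$, then $f(\bu)=1$ for all $\bu\in\mathcal U$.
\end{enumerate}
\end{thm}

By the examples above, Theorem~\ref{thm:main} contains \cite[Thm.~1.3]{gor19}. It also shows that for every other integral quadratic form $f$, the sums \eqref{eq:gh} have order $2$ but not $3$. The case $s=0$ confirms an expectation of Zudilin \cite[\S5]{zudilin}. Apart from \cite{gor19}, the closest earlier results are Straub's congruences modulo $\Phi_m(q)^3$ for generalized and multivariate $q$-Ap\'ery numbers \cite{straub19}. The Landau function was applied to Lucas congruences for sums by Delaygue \cite{delaygue}, and to their $q$-analogues by Adamczewski, Bell, Delaygue and Jouhet \cite{abdj}. The case $r=1$ is close to their work.

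At $q=1$ the condition on $f$ disappears, and more signs are allowed.

\begin{cor}\label{cor:int}
Suppose that \eqref{eq:sum} is tame, and that for each tame direction $\bu$ either $\lambda(\bu)$ is even or $|L_i(\bu)|\le1$ for all $i$. Then $a_n(1)$ satisfies the Gauss congruences of order $3$.
\end{cor}

The bound $|L_i(\bu)|\le2$ cannot be raised to $3$: the sum $u_n=\sum_k\binom nk^2\binom{3k}{2n}$ has $u_5-u_1=4650$, which is not divisible by $5^3$.

The integers $g_n(1)$ and $h_n(1)$ form two of the fifteen sporadic sequences of Zagier \cite{zagier}, Almkvist and Zudilin \cite{az} and Cooper \cite{cooper}. It was conjectured (see \cite{oss}) that $\mathbf B,\mathbf C,\mathbf E,\mathbf F,s_{18}$ satisfy \eqref{eq:gauss} with $r=2$, and that the other ten do so with $r=3$. This was proved case by case. The last three cases are due to Gorodetsky \cite{gor23}, Straub \cite{straub23}, and Alinquant and Osburn \cite{ao}, who give the history and point out that a general framework is missing. In \S\ref{sec:spor} we lift the entire conjecture to the $q$-setting.

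\begin{thm}\label{thm:spor}
Each of the fifteen sporadic sequences has a $q$-analogue which is a sum of at most two $q$-factorial sums and has order $r$, where $r=2$ for $\mathbf B,\mathbf C,\mathbf E,\mathbf F,s_{18}$ and $r=3$ otherwise. None of the fifteen has any $q$-analogue of order $r+1$.
\end{thm}

So the order of $g_n(q)$ itself cannot be improved. Its failure at orders $4$ and $5$, however, can be computed and cancelled. Define
\[
A_{M,N}(q)=\sum_kq^{k(k-M-N)}{M\brack k}_q{M+k\brack k}_q{N\brack k}_q{N+k\brack k}_q.
\]
Then $A_n(q):=A_{n,n}(q)$ is the $q$-Ap\'ery number of Zheng \cite{zheng}, an instance of $g_n(q)$. For fixed integers $a,b\ge1$, put
\begin{equation}\label{eq:xy}
x_n(q)=(a^2+ab+b^2)(A_{an,bn}-A_{an-1,bn-1}),\qquad y_n(q)=(a+b)(A_{an,bn}+A_{an-1,bn-1}).
\end{equation}

\begin{thm}\label{thm:five}
The following sequences have order $5$.
\begin{enumerate}
\item $x_n(q)^2-(a^2+b^2)y_n(q)^2$, for all $a,b\ge1$. For $a=b=1$ this is
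\[
Q_n(q)=A_n(q)^2-34A_n(q)A_{n-1}(q)+A_{n-1}(q)^2,
\]
which does not have order $6$.
\item ${8n\brack 3n}_q\big(A_{3n,4n}(q)-36A_{3n-1,4n-1}(q)\big)$.
\end{enumerate}
\end{thm}

We know of no earlier non-trivial $q$-binomial sum of order greater than $3$. Combining these theorems with Proposition~\ref{prop:transfer} below gives congruences with no restriction on the modulus.

\begin{cor}
Let $u_n$ be one of the ten sporadic sequences with $r=3$, and let $Q_n=Q_n(1)$. For all $m,n\ge1$,
\[
12\sum_{d\mid m}\mu(d)u_{mn/d}\equiv0\bmod m^3,\qquad 240\sum_{d\mid m}\mu(d)Q_{mn/d}\equiv0\bmod m^5.
\]
In particular $Q_{np^k}\equiv Q_{np^{k-1}}\bmod p^{5k}$ for all primes $p\ge7$ and all $n,k\ge1$.
\end{cor}

For comparison, Zudilin \cite{zudilin} computed $q$-binomial coefficients modulo $\Phi_m(q)^4$. Liu \cite{liu} determined $A_{np^k}-A_{np^{k-1}}$ modulo $p^{3k+1}$, and Liu and Wang \cite{liuwang} determined $A_{p-1}$ modulo $p^5$. Congruences modulo $p^5$ for combinations of $A_p$ and $A_{p-1}$ have been conjectured by Bala in the OEIS. Shvets \cite{shvets} obtained an integer sequence satisfying \eqref{eq:gauss} with $r=4$ from modular forms.

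\begin{remark}
We leave two questions open. We do not characterize order $3$ for sums that are not tame. We also do not know whether orders above $5$ occur among integer combinations of $q$-factorial sums that grow exponentially at $q=1$.
\end{remark}

\section{Methods}
\subsection{Expansions at roots of unity}
From now on $\omega$ is a primitive $d$-th root of unity, $q=\omega e^z$ and $Z=dz$, so that $q^d=e^Z$. Error terms refer to $z\to0$. Reading congruences off expansions at roots of unity is the approach of \cite{gor19,gz,zudilin}. We only need to know that certain coefficients are rational, and do not have to compute them.

\begin{lem}\label{lem:jet}
A sequence $\{a_n(q)\}\subseteq\Z[q^{\pm1}]$ has order $r$ if and only if, for all $d,n\ge1$ and all $\omega$ of order $d$,
\[
a_{dn}(\omega e^z)\in a_n(1)+z\Q[z]+O(z^r).
\]
In particular, the sequences of order $r$ form a ring.
\end{lem}

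Multiplication by $q^{cn^2}$ therefore preserves the order, and for large $c$ it turns all our sequences into ordinary polynomials.

\subsection{General results}
The next proposition passes from $q$ to $1$. Its first assertion is a variant of \cite[Thm.~2.4]{gor19}.

\begin{proposition}\label{prop:transfer}
Let $F\in\Z[q^{\pm1}]$ and $m\ge1$. Suppose that $F(\xi e^z)\in\Q[z]+O(z^r)$ whenever $\xi^m=1$, and let $S=\sum_{d\mid m}\mu(d)F(e(1/d))$. Then $v_p(S)\ge rv_p(m)$ for all primes $p>r$. Moreover, $m^r$ divides $2S$, $12S$, $240S$ for $r=2,3,5$ respectively.
\end{proposition}

The terms of $a_{dn}(q)$ are indexed by $d\bx$, where $\bx=(n,\bk)\in\cC\cap\frac1d\Z^{1+s}$. As in Gessel's proof for the Ap\'ery numbers \cite{gessel} and in \cite{straub19,gor19}, we separate the integral $\bx$ from the others, which lie in $\Omega$. For $0<t<d$ let $\phi_t(v)=\phi(\omega^te^v)$, and define
\[
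D=\sum_{t=1}^{d-1}\Big(Z^3B_1(t/d)\,\phi_t'(0)+\tfrac12Z^4B_2(t/d)\,\phi_t''(0)\Big).
\]

\begin{proposition}\label{prop:int}
For every integral $\by\in\cC$ there is $R\in1+z\Q[z]$ such that
\[
T(d\by;\omega e^z)=T(\by;1)R(z)\Big(1-\frac D6\sum_ie_iL_i(\by)^3\Big)+O(z^5).
\]
\end{proposition}

\begin{proposition}\label{prop:frac}
Let $\bx\in\cC\cap\frac1d\Z^{1+s}$. Put $P(\bx)=\prod_im_i(\bx)!^{e_i}$, and let $\rho_i\in[0,d)$ be the residue of $L_i(d\bx)-\varepsilon_i$ modulo $d$. Then
\begin{equation}\label{eq:lead}
T(d\bx;\omega e^z)=(-d^2z)^{\Delta(\bx)}P(\bx)\prod_i(\omega)_{\rho_i}^{e_i}\cdot(1+O(z)).
\end{equation}
If $\bx=\by+\frac td\bu$ with $\by$ integral, $\bu$ tame and $0<t<d$, then $\Delta(\bx)=2$ and
\begin{equation}\label{eq:leadtame}
T(d\bx;\omega e^z)=Z^2P(\bx)\,\omega^{-t^2}\phi(\omega^t)+O(z^3).
\end{equation}
\end{proposition}

\subsection{$q$-supercongruences}
Let $\cE=z^2\Q[z]+z^5\mathbb C[[z]]$. Theorem~\ref{thm:five} rests on the following refinement of the order $3$ property of $g_n(q)$, proved in \S\ref{sec:five}. It says that $D$ is the only source of irrationality modulo $z^5$.

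\begin{thm}\label{thm:exp}
In the notation of \eqref{eq:xy}, for all $d,n\ge1$,
\begin{align*}
x_{dn}(\omega e^z)&\in x_n(1)-ab(a^2+b^2)n^3y_n(1)D+\cE,\\
y_{dn}(\omega e^z)&\in y_n(1)-ab\,n^3x_n(1)D+\cE.
\end{align*}
\end{thm}

\section{Criteria for supercongruences}
\subsection{Proof of Lemma~\ref{lem:jet}}
Let $\theta=q\frac{d}{dq}$. The coefficient of $z^j$ in $F(\omega e^z)$ is $(\theta^jF)(\omega)/j!$. The operators $\theta^j$ and $q^j(\frac d{dq})^j$ are related by a unitriangular integer matrix. Finally, the primitive $d$-th roots of unity form one Galois orbit, so an element of $\Z[q^{\pm1}]$ is constant on them if and only if its values there are rational. \qed

\subsection{Proof of Proposition~\ref{prop:transfer}}
Write $F=\sum_xF_xq^x$. Let $j<r$ and let $y$ be coprime to $m$. For $d\mid m$, the sum of $\xi^{-y}$ over the primitive $d$-th roots $\xi$ is $\mu(d)$. Hence
\[
\sum_{x\equiv y\bmod m}F_xx^j=\frac1m\sum_{\xi^m=1}\xi^{-y}(\theta^jF)(\xi)=\frac1m\sum_{d\mid m}\mu(d)(\theta^jF)(e(1/d)),
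\]
which does not depend on $y$. It follows that the integer
\[
\sum_{x\equiv y\bmod m}F_x\binom{(x-y)/m}{r-1},
\]
where the binomial coefficient is read as a polynomial in its upper entry, equals $W(y)$ for a fixed $W\in\Q[y]$ of degree less than $r$. The coefficient of $y^{r-1}$ in $W$ is $\pm S/((r-1)!\,m^r)$.

Let $p\mid m$. The integers coprime to $m$ are dense in $\Z_p^\times$, so $W(\Z_p^\times)\subseteq\Z_p$. Let $y_1,\dots,y_r$ be the first $r$ positive integers prime to $p$. By Lagrange interpolation,
\[
\pm\frac S{m^r}=\sum_{i=1}^r\frac{(r-1)!}{\prod_{j\ne i}(y_i-y_j)}\,W(y_i).
\]
If $p>r$, the fractions on the right are $p$-adic integers. For $(r,p)=(2,2)$, $(3,2)$, $(3,3)$, $(5,2)$, $(5,3)$, $(5,5)$, their least valuations are $-1,-2,-1,-4,-1,-1$ respectively. \qed

\section{$q$-factorials at roots of unity}
\subsection{Proof of Proposition~\ref{prop:int}}
Recall that $(\omega)_{d-1}=d$. Let $\psi_t(v)=\log\frac{1-\omega^te^v}{1-\omega^t}$, so that $\psi_t''=-\phi_t$. For $\varepsilon\in\{0,1\}$ and $m\ge\varepsilon$,
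\begin{equation}\label{eq:split}
(q)_{dm-\varepsilon}=(e^Z)_{m-\varepsilon}\,d^m\exp\Lambda_m,\qquad \Lambda_m=\sum_{t=1}^{d-1}\sum_{i=0}^{m-1}\psi_t\big((i+t/d)Z\big).
\end{equation}
We expand $\psi_t$ in a Taylor series and use $\sum_{i<m}(i+x)^\ell=\frac1{\ell+1}\sum_{j=0}^\ell\binom{\ell+1}jB_j(x)m^{\ell+1-j}$. This gives
\[
\Lambda_m=\sum_{\ell\ge1}\sum_{j=0}^\ell\frac{Z^\ell m^{\ell+1-j}}{j!\,(\ell+1-j)!}\,\sigma_{\ell,j},\qquad \sigma_{\ell,j}=\sum_{t=1}^{d-1}\psi_t^{(\ell)}(0)B_j(t/d).
\]
These sums satisfy
\begin{equation}\label{eq:sigma}
\sigma_{\ell,0}\in\Q,\qquad\text{and}\qquad\sigma_{\ell,j}=0\ \text{ if $\ell\ge2$ and $\ell+j$ is odd.}
\end{equation}
The first claim holds by Galois invariance. The second follows from the substitution $t\mapsto d-t$, because $\phi_{d-t}(v)=\phi_t(-v)$ and $B_j(1-x)=(-1)^jB_j(x)$.

The terms with $j=\ell$ are linear in $m$. For $\ell\le4$, the only other terms not covered by \eqref{eq:sigma} are $(\ell,j)=(3,1)$ and $(4,2)$, and they add up to $-m^3D/6$. Hence
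\[
\Lambda_m\in m\,c(z)-m^3D/6+z\Q[z]+O(z^5),
\]
with $c(z)$ independent of $m$. Now take $m=L_i(\by)$ and $\varepsilon=\varepsilon_i$ in \eqref{eq:split}, raise to the power $e_i$, and multiply over $i$. The factors $d^me^{mc(z)}$ cancel because $\sum e_iL_i=0$. The factors $(e^Z)_{m-\varepsilon}$ give $T(\by;e^Z)\in\Q[[z]]$, whose constant term is $T(\by;1)\neq0$. As $D^2=O(z^6)$, the result follows. \qed

\subsection{Proof of Proposition~\ref{prop:frac}}
For $0\le\rho<d$ we have $(q)_{dm+\rho}=(-d^2z)^mm!\,(\omega)_\rho(1+O(z))$, since $1-q^{dj}=-djz+O(z^2)$ and $(\omega)_{d-1}=d$. As $L_i(d\bx)-\varepsilon_i=dm_i(\bx)+\rho_i$, this proves \eqref{eq:lead}.

Let $\bx=\by+\frac td\bu$. Then $\Delta(\bx)=\Delta(\frac td\bu)$, and both $m_i(\frac td\bu)$ and $\rho_i$ depend only on the pair $(L_i(\bu),\varepsilon_i)$. The pair $(0,0)$ contributes nothing. The exponents attached to the pair $(0,1)$ add up to $0$, by \eqref{eq:tame} and $\sum e_i\varepsilon_i=0$. So only the pairs $(\pm1,0)$ remain. They give $\Delta(\bx)=2$ and $\prod_i(\omega)_{\rho_i}^{e_i}=((\omega)_t(\omega)_{d-t})^{-2}$. Finally,
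\[
(\omega)_t(\omega)_{d-t}=\frac{d\,(\omega)_t}{\prod_{j=1}^{t-1}(1-\omega^{-j})}=(-1)^{t-1}d\,\omega^{t(t-1)/2}(1-\omega^t),
\]
which proves \eqref{eq:leadtame}. \qed

\section{Criteria for $q$-Gauss congruences of order $3$}\label{sec:crit}
\subsection{An auxiliary lemma}
The negative of a tame direction is tame. So in a tame sum, every point of $\Omega$ with $\Delta=2$ can be written as
\begin{equation}\label{eq:rep}
\bx=\by+\tau\bu,\qquad \by\in\Z^{1+s},\quad \bu\text{ tame},\quad 0<\tau\le1/2.
\end{equation}

\begin{lem}\label{lem:unique}
In \eqref{eq:rep}, the point $\bx$ determines $\tau$, and $d\bx$ is integral if and only if $d\tau$ is. If the denominator of $\tau$ is at least $5$, then $\bx$ also determines $\by$ and $\bu$. All the $m_i$ are constant on the segment $\{\by+\tau\bu:0<\tau<1/2\}$.
\end{lem}

\begin{proof}
For non-zero $\gamma\in\Q/\Z$, add up the $e_i$ with $L_i(\bx)\equiv\gamma \bmod 1$. By \eqref{eq:tame}, the result is non-zero exactly when $\gamma=\pm\tau$. This determines $\tau$, and shows that $d\tau$ is an integer if $d\bx$ is integral. The converse is clear.

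If also $\bx=\by'+\tau\bu'$, then $\tau L_i(\bu-\bu')\in\Z$ and $|L_i(\bu-\bu')|\le4$. When the denominator of $\tau$ is at least $5$, all the $L_i$ therefore vanish at $\bu-\bu'$, and so $\bu=\bu'$. The last claim follows from $|L_i(\bu)|\le2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We verify the condition of Lemma~\ref{lem:jet}. For every integer $\ell$ we have
\begin{equation}\label{eq:sign}
(-1)^{d\ell}\omega^{d\ell(d\ell-1)/2}=(-1)^\ell,
\end{equation}
as one sees by treating odd and even $d$ separately. So for integral $\by$, the factor in front of $T(d\by;q)$ in \eqref{eq:sum} is $(-1)^{\lambda(\by)}e^{cz}$ with $c\in\Z$. By Proposition~\ref{prop:int} and $D=O(z^3)$, the integral points contribute to $a_{dn}(\omega e^z)$ an element of
\[
a_n(1)+z\Q[z]+O(z^3).
\]
By \eqref{eq:lead}, a point $\bx\in\Omega$ contributes $O(z^{\Delta(\bx)})$. This proves the first part.

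For the second part it remains to treat the points \eqref{eq:rep} with $\tau=t/d$. We have $\lambda(\bu)=0$ and $f(d\by+t\bu)\equiv f(\bu)t^2\bmod d$. By \eqref{eq:leadtame} and \eqref{eq:sign}, such a point contributes
\begin{equation}\label{eq:contrib}
Z^2(-1)^{\lambda(\by)}P(\bx)\,\omega^{(f(\bu)-1)t^2}\phi(\omega^t)+O(z^3).
\end{equation}
If $\tau=1/2$ then $\omega^t=-1$, and the coefficient is rational. Otherwise $\bu\in\mathcal U$, so $f(\bu)=1$. If $\tau=1/3$ or $1/4$, then $\phi(\omega^t)=-1/3$ or $-1/2$, and again the coefficient is rational.

By Lemma~\ref{lem:unique}, the remaining points split into disjoint classes according to $(\by,\bu)$. In each class $P(\bx)$ is constant, and $t$ runs over all $0<t<d/2$ for which $\omega^t$ has order at least $5$. Since $\phi(\xi)=\phi(1/\xi)$, the sum of $\phi(\omega^t)$ over a class is
\begin{equation}\label{eq:half}
\frac12\sum_{\xi^d=1,\ \operatorname{ord}\xi\ge5}\phi(\xi).
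\end{equation}
This is Galois invariant, hence rational. The second part follows.

For the third part, suppose that $f(\bu)\ne1$ for some $\bu\in\mathcal U$. Fix $n$ such that $\Omega$ contains a segment in direction $\bu$ with first coordinate $n$. There are finitely many tame directions, and the slice of $\cC$ at $n$ is bounded. So this slice contains finitely many segments $(\by,\bu')$ as in Lemma~\ref{lem:unique}. Let $\beta_c$ be the sum of the values of $P$ on those with $f(\bu')-1=c$. Then all $\beta_c\ge0$, and $\beta_{c_0}>0$ for some $c_0\ne0$.

Take $d=p\ge5$ prime. By \eqref{eq:contrib} and Lemma~\ref{lem:unique}, order $3$ forces
\[
\sum_c\beta_c\sum_{0<t<p/2}\omega^{ct^2}\phi(\omega^t)
\]
to be rational, and hence independent of the primitive root $\omega$. Given $0<b<p$, choose $\omega$ with $\omega^b=e(1/p)$ and substitute $t\equiv\pm bj\bmod p$. As $\phi(e(x))=-1/(4\sin^2\pi x)$, we find that
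\[
\Psi_p(x)=\sum_c\beta_c\sum_{0<j<p/2}\frac{e(cj^2x)}{(p/\pi)^2\sin^2(\pi j/p)}
\]
takes the same value at all the points $x=b/p$. The denominators are at least $(2j/\pi)^2$. So, as $p\to\infty$, the functions $\Psi_p$ converge uniformly to the continuous function
\[
\Psi(x)=\sum_c\beta_c\sum_{j\ge1}\frac{e(cj^2x)}{j^2},
\]
which must be constant. But its $c_0$-th Fourier coefficient is at least $\beta_{c_0}>0$, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:int}}
The quadratic form $G=-\frac12\sum e_iL_i^2=-\frac12\sum e_iL_i(L_i-1)$ is integral, and $G(\bu)=2$ for every tame $\bu$. Consider
\[
b_n(q)=\sum_{\bk}(-1)^{\lambda(\bx)}q^{G(\bx)}T(\bx;q^2),
\]
which satisfies $b_n(1)=a_n(1)$. Let $d$ be odd, so that $\omega^2$ is again primitive. As before, the integral points contribute to $b_{dn}(\omega e^z)$ an element of $a_n(1)+z\Q[z]+O(z^3)$. In place of \eqref{eq:contrib} we have
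\[
4Z^2(-1)^{\lambda(\by)+t\lambda(\bu)}P(\bx)\phi(\omega^{2t})+O(z^3).
\]
The coefficient is rational if $\tau=1/3$. We group the other points by $(\by,\bu)$. If $\lambda(\bu)$ is even, the class gives a rational multiple of \eqref{eq:half}. If $\lambda(\bu)$ is odd, then $|L_i(\bu)|\le1$, so the $m_i$ are constant on the whole open segment from $\by$ to $\by+\bu$. The classes $(\by,\bu)$ and $(\by+\bu,-\bu)$ then cancel each other.

Thus $b_{dn}(\omega e^z)\in a_n(1)+z\Q[z]+O(z^3)$ for all odd $d$. Now apply Proposition~\ref{prop:transfer} with $F=b_{np^k}$ and $m=p^k$. \qed

\section{Examples}\label{sec:spor}
\subsection{Products of linear forms}
Let $(M_{ij})$ be a matrix with entries in $\{0,\pm1\}$, and let $r_i,c_j\ge0$ be integers. We claim that the coefficient of $\prod_jX_j^{nc_j}$ in
\[
\prod_i\Big(\sum_jM_{ij}X_j\Big)^{nr_i}
\]
satisfies \eqref{eq:gauss} with $r=3$. This includes the sum treated in \cite{ao}.

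The coefficient is a signed sum of products of multinomial coefficients. It is indexed by tables $(y_{ij})$ with row sums $nr_i$ and column sums $nc_j$, supported where $M_{ij}\ne0$. We may assume that these equations are consistent. View the support as a bipartite graph, and take as summation variables the entries outside a spanning forest. All entries are then integral linear forms in these variables and $n$.

On $\Omega$ we have $\Delta=\sum\{y_{ij}\}$. A row or column containing a non-integral entry contains at least two, and its fractional parts add up to at least $1$. So $\Delta\ge2$, and equality forces the non-integral entries to fill a $2\times2$ submatrix. The corresponding direction $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ is tame, and every tame direction has entries in $\{0,\pm1\}$. Hence Corollary~\ref{cor:int} applies.

\subsection{An auxiliary lemma}
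The standard formulas for $\mathbf B$ and $(\delta)$ are the cases $a=2$ and $a=3$ of the right-hand side of \eqref{eq:single} below. They involve powers of $3$, and so are not of the form \eqref{eq:sum}. We replace them by sums shaped like the known ones for $(\eta)$ and $s_{18}$. Write
\[
\langle L,L'\rangle=\binom L{L'}+\binom{L-1}{L'}.
\]

\begin{lem}\label{lem:single}
For $n\ge1$ and $a\in\{2,3\}$,
\begin{equation}\label{eq:single}
\sum_k(-1)^k\binom nk^a\langle2n-3k,n\rangle=\sum_{0\le j\le n/3}(-1)^j3^{n-3j}\frac{n!}{j!^3(n-3j)!}\binom{n+j}j^{a-2}.
\end{equation}
\end{lem}

\begin{proof}
We start from
\begin{equation}\label{eq:mac}
\sum_k\binom nk^ax^k=\sum_j\binom n{2j}\binom{2j}j\binom{n+j}j^{a-2}x^j(1+x)^{n-2j}.
\end{equation}
For $a=2$, both sides are the constant term in $y$ of $(1+y)^n(1+x/y)^n$. For $a=3$ this is MacMahon's identity \cite{macmahon}. Apply to \eqref{eq:mac} the linear functional
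\[
\mathcal L(F)=\operatorname*{Res}_{t=1}\frac{t^{2n}F(-t^{-3})}{(t-1)^n}\,\frac{dt}{t-1}.
\]
For $k\le n/3$ we have $\mathcal L(x^k)=(-1)^k\binom{2n-3k}n$, and for $n/3<k\le2n/3$ we have $\mathcal L(x^k)=0$. For $k<n/3$ we have $\mathcal L(x^{n-k})=(-1)^k\binom{2n-3k-1}n$. So the left-hand side of \eqref{eq:mac} is sent to that of \eqref{eq:single}.

Put $w=(t-1)^2/t$. For $F=x^j(1+x)^{n-2j}$ we have
\[
\frac{t^{2n}F(-t^{-3})}{(t-1)^n}=(-1)^jw^{-j}(w+3)^{n-2j}.
\]
The residue of $w^i\,dt/(t-1)$ at $t=1$ is $1$ for $i=0$ and $0$ for $i>0$. For $i<0$ it is the coefficient of $(t-1)^{2|i|}$ in $t^{|i|}$, which is also $0$. Hence $\mathcal L(F)=(-1)^j\binom{n-2j}j3^{n-3j}$, and this gives the right-hand side of \eqref{eq:single}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spor}}
All the sequences except $\mathbf F$ are obtained by summing the expressions in the following table. The rows $\mathbf B$ and $(\delta)$ come from Lemma~\ref{lem:single}. The others are listed in \cite[\S1.1, \S3.2]{gor23}.

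\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{clccr}
\hline
name&summand&$\min_\Omega\Delta$&$r$&$u_5-u_1$\\ \hline
$\mathbf A$&$\binom nk^3$&3&3&$2250$\\
$s_{10}$&$\binom nk^4$&4&3&$21250$\\
$(\alpha)$&$\binom nk^2\binom{2k}k\binom{2n-2k}{n-k}$&3&3&$31500$\\
$(\delta)$&$(-1)^k\binom nk^3\langle2n-3k,n\rangle$&3&3&$-3000$\\
$(\eta)$&$(-1)^k\binom nk^3\langle4n-5k,3n\rangle$&3&3&$19250$\\ \hline
$\mathbf D$&$\binom nk^2\binom{n+k}k$&2&3&$11250$\\
$(\gamma)$&$\binom nk^2\binom{n+k}k^2$&2&3&$819000$\\
$(\epsilon)$&$\binom nk^2\binom{2k}n^2$&2&3&$145500$\\
$s_7$&$\binom nk^2\binom{n+k}k\binom{2k}n$&2&3&$273500$\\
$(\zeta)$&$\binom nk^2\binom n\ell\binom k\ell\binom{k+\ell}n$&2&3&$57750$\\ \hline
$\mathbf B$&$(-1)^k\binom nk^2\langle2n-3k,n\rangle$&2&2&$-300$\\
$\mathbf C$&$\binom nk^2\binom{2k}k$&2&2&$4650$\\
$\mathbf E$&$\binom nk\binom{2k}k\binom{2n-2k}{n-k}$&2&2&$4300$\\
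$s_{18}$&$(-1)^k\binom nk\binom{2k}k\binom{2n-2k}{n-k}\langle2n-3k,n\rangle$&2&2&$76350$\\ \hline
\end{tabular}
\end{center}

To define the $q$-analogues, replace each binomial coefficient by the $q$-binomial coefficient and $(-1)^k$ by $(-1)^kq^{k(k-1)/2}$. Then multiply the summand by $q^{k^2}$, or by $q^{k^2+\ell^2}$ in the case of $(\zeta)$. A factor $\langle L,L'\rangle$ produces two $q$-factorial sums. In the second of them, the forms $L$ and $L-L'$ have shift $1$.

For the single sums, the contributions to $\Delta$ on $\Omega$ are as follows. The factor $\binom nk$ contributes $1$, and the pair $\binom{2k}k\binom{2n-2k}{n-k}$ contributes at least $1$. No binomial coefficient, shifted or not, makes a negative contribution. So the first and third blocks of the table are covered by Theorem~\ref{thm:main}(1). The second block is covered by Theorem~\ref{thm:main}(2) and Examples~\ref{ex:g} and~\ref{ex:h}.

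For $\mathbf F$ we use Gorodetsky's formula \cite[Prop.~1.2]{gor23}. It reads
\[
u_n=\sum(-1)^{y_{11}+y_{22}+y_{33}}\prod_{i=1}^5\frac{n!}{y_{i1}!\,y_{i2}!\,y_{i3}!},
\]
where the sum is over $5\times3$ tables of non-negative integers with row sums $n$ and with $y_{1j}+y_{2j}+y_{3j}+y_{4j}+2y_{5j}=2n$ for each $j$. We eliminate the third column and the fourth row, and form \eqref{eq:sum} with $f=0$ and $\lambda=y_{11}+y_{22}+y_{33}$.

Each non-integral row contributes at least $1$ to $\Delta$. So $\Delta\ge2$ on $\Omega$, unless just one row is non-integral. The column conditions then force it to be the fifth row, with two entries in $\frac12+\Z$, and $\Delta=1$. Fix such a fifth row. By \eqref{eq:lead} and \eqref{eq:sign}, the total contribution of the corresponding points to the coefficient of $z$ is a multiple of the coefficient of $\prod_jX_j^{2n-2y_{5j}}$ in
\[
\big((-X_1+X_2+X_3)(X_1-X_2+X_3)(X_1+X_2-X_3)(X_1+X_2+X_3)\big)^n.
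\]
This polynomial is even in each variable, while some $2y_{5j}$ is odd. So the contribution vanishes, and the proof of Theorem~\ref{thm:main}(1) gives order $2$.

It remains to show that the orders are optimal. By Proposition~\ref{prop:transfer}, a $q$-analogue of order $r+1$ would give $p^{r+1}\mid u_{np}-u_n$ for all primes $p\ge5$. The last column of the table rules this out, except for $\mathbf D$, $\mathbf F$ and $s_{10}$. For $\mathbf D$ we have $u_7-u_1=7^3\cdot2928$, and for $\mathbf F$ we have $u_7-u_1=7^2\cdot24474$. Neither cofactor is divisible by $7$. For $s_{10}$ we have $u_{10}-u_2\equiv252^4-2^4\equiv500\bmod5^4$. \qed

\section{Examples (II)}\label{sec:five}
\subsection{Proof of Theorem~\ref{thm:exp}}
Put $\alpha=an$, $\beta=bn$, $\nu=\alpha^2+\beta^2$, $J=\min(\alpha,\beta)$, $M=d\alpha$ and $N=d\beta$. Let $T^+(k)$ and $T^-(k)$ be the $k$-th summands of $A_{M,N}(q)$ and $A_{M-1,N-1}(q)$. Let $t_j^+$ and $t_j^-$ be the $j$-th summands of $A_{\alpha,\beta}(1)$ and $A_{\alpha-1,\beta-1}(1)$.

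Write $[x]=q^{x/2}-q^{-x/2}$. Then $[i]^{-2}=\phi(q^i)$ and $[i+M][i-M]=[i]^2-[M]^2$. We have
\[
T^+(k)=\prod_{i=1}^k\frac{[M+i][M+1-i][N+i][N+1-i]}{[i]^4},
\]
and similarly for $T^-(k)$. In particular $T^\pm(k)$ is invariant under $q\mapsto1/q$. Define
\[
U(k)=\prod_{i=1}^k\big(1-[M]^2\phi(q^i)\big)\big(1-[N]^2\phi(q^i)\big).
\]
Regrouping the factors gives
\begin{equation}\label{eq:TU}
T^\pm(k)=[M][N]\frac{[k\pm M][k\pm N]}{[k]^4}\,U(k-1)\quad(k\ge1),\qquad U(k)=T^+(k)\frac{[M-k][N-k]}{[M][N]}.
\end{equation}

We first treat the terms $k=dj$, using Proposition~\ref{prop:int}. For both signs, the sum $\sum e_iL_i^3$ equals
\[
(\alpha+j)^3-(\alpha-j)^3+(\beta+j)^3-(\beta-j)^3-4j^3=6\nu j.
\]
The coefficient of $z$ in $T^\pm(dj)$ is rational by the proposition. It is also purely imaginary, because $T^\pm(dj)$ has real coefficients and is invariant under $q\mapsto1/q$. So it is zero. Since $z^2D=O(z^5)$, we obtain
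\begin{equation}\label{eq:lattice}
T^\pm(dj)\in t_j^\pm(1-\nu jD)+\cE.
\end{equation}

We turn to $k=dj+t$, where $0\le j<J$ and $0<t<d$. Let $\chi(x)=(x+1)/(x-1)$. As $q^M=e^{\alpha Z}$,
\[
\frac{[M][k\pm M]}{[k]}=\sinh(\alpha Z)\big(1\pm\tanh(\alpha Z/2)\chi(q^k)\big),
\]
and likewise for $N$. Moreover
\[
U(k-1)=U(dj)\Big(1-\nu Z^2\sum_{0<i<t}\phi(\omega^i)+O(z^3)\Big).
\]
We substitute these into \eqref{eq:TU} and use $\phi(x)\chi(x)=-x\phi'(x)$. The result is
\begin{equation}\label{eq:block}
\sum_{t=1}^{d-1}T^\pm(dj+t)=\sinh(\alpha Z)\sinh(\beta Z)\,U(dj)\,\big(S_1\mp S_2+S_3+O(z^3)\big),
\end{equation}
where
\begin{gather*}
S_1=\sum_{t=1}^{d-1}\phi_t\big((j+t/d)Z\big),\qquad S_2=\frac{\alpha+\beta}2Z\sum_{t=1}^{d-1}\phi_t'\big((j+t/d)Z\big),\\
S_3=Z^2\Big(\frac{\alpha\beta}4\sum_{t=1}^{d-1}\phi(\omega^t)\chi(\omega^t)^2-\nu\sum_{0<i<t<d}\phi(\omega^i)\phi(\omega^t)\Big).
\end{gather*}
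Both sums in $S_3$ are symmetric in $\omega,\dots,\omega^{d-1}$, and hence rational. In the Taylor expansions of $S_1$ and $S_2$ we substitute
\[
j+x=B_1(x)+j+\tfrac12,\qquad(j+x)^2=B_2(x)+(2j+1)B_1(x)+j^2+j+\tfrac13,
\]
with $x=t/d$. By \eqref{eq:sigma},
\[
S_1\in Z^{-2}D+\Q[z]+O(z^3),\qquad S_2\in\Q[z]+O(z^3).
\]

By \eqref{eq:TU}, the ratio $U(dj)/T^+(dj)$ equals
\[
\frac{\sinh((\alpha-j)Z/2)\sinh((\beta-j)Z/2)}{\sinh(\alpha Z/2)\sinh(\beta Z/2)},
\]
which is an even series with rational coefficients. Put $V_j=(\alpha-j)(\beta-j)t_j^+$. By \eqref{eq:lattice}, the factor in front of the bracket in \eqref{eq:block} lies in $Z^2(V_j+\Q z^2+O(z^3))$. Hence \eqref{eq:block} lies in $V_jD+\cE$. Adding up all the terms, and noting that $V_J=0$, we get
\begin{equation}\label{eq:X}
\sum_kT^\pm(k)\in\sum_{j=0}^Jt_j^\pm+X^\pm D+\cE,\qquad X^\pm=\sum_{j=0}^J\big(V_j-\nu jt_j^\pm\big).
\end{equation}

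It remains to evaluate $X^\pm$. Let $W_j=t_j^+/((j+\alpha)(j+\beta))$, $E_i=\sum_{j=0}^Jj^iW_j$ and $V_{-1}=0$. From \eqref{eq:TU} with $d=1$ and $q\to1$,
\[
t_j^\pm=(j\pm\alpha)(j\pm\beta)W_j,\qquad V_j=(j^2-\alpha^2)(j^2-\beta^2)W_j,\qquad V_{j-1}=j^4W_j.
\]
Thus $V_j-V_{j-1}=(\alpha^2\beta^2-\nu j^2)W_j$. Summing this over $0\le j\le J$, first with weight $1$ and then with weight $j$, gives
\[
\alpha^2\beta^2E_0=\nu E_2,\qquad\sum_jV_j=\nu E_3-\alpha^2\beta^2E_1.
\]
Therefore
\[
\sum_jt_j^\pm=\frac{\nu+\alpha\beta}{\alpha\beta}E_2\pm(\alpha+\beta)E_1,\qquad X^\pm=-\alpha\beta(\nu+\alpha\beta)E_1\mp\nu(\alpha+\beta)E_2.
\]
Eliminating $E_1$ and $E_2$, we find
\[
(a^2+ab+b^2)(X^+-X^-)=-ab(a^2+b^2)n^3y_n(1),\qquad(a+b)(X^++X^-)=-ab\,n^3x_n(1).
\]
Together with \eqref{eq:X}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:five}}
The set $\cE$ is a $\Q[z]$-module which contains $\cE^2$, $D\cE$ and $D^2$. Square the two expansions of Theorem~\ref{thm:exp}. In the combination below the multiples of $D$ cancel, leaving
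\[
x_{dn}(q)^2-(a^2+b^2)y_{dn}(q)^2\in x_n(1)^2-(a^2+b^2)y_n(1)^2+\cE.
\]
By Lemma~\ref{lem:jet}, this sequence has order $5$.

We have $A_7=5+7^3\cdot1703520$ and $A_6=1+7^3\cdot62568$. It follows that
\[
Q_7-Q_1\equiv-24\cdot43704\cdot7^5\not\equiv0\bmod7^6.
\]
So $Q_n(q)$ does not have order $6$, by Proposition~\ref{prop:transfer}.

For the second part, take $(a,b)=(3,4)$ and put $c_n(q)=A_{3n,4n}(q)-36A_{3n-1,4n-1}(q)$. Then $c_n=(x_n-5y_n)/2$, and Theorem~\ref{thm:exp} gives
\[
c_{dn}(q)\in c_n(1)(1+60n^3D)+\cE.
\]
Since $8^3-3^3-5^3=360$, Proposition~\ref{prop:int} gives
\[
{8dn\brack3dn}_q=\binom{8n}{3n}R(z)(1-60n^3D)+O(z^5),\qquad R\in1+z\Q[z].
\]
The product of the two lies in $\binom{8n}{3n}c_n(1)+z\Q[z]+O(z^5)$, so it has order $5$ by Lemma~\ref{lem:jet}. \qed

\end{document}
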